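\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Rational cohomology of the space of nonsingular cubic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\C}{{\bf C}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\F}{{\bf F}}
\newcommand{\PP}{{\bf P}}
\newcommand{\A}{{\bf A}}
\newcommand{\Bs}{\operatorname{Bs}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{definition}{Definition}
\begin{document}
\maketitle

\section{Main results}

Write $\Pi$ for the $35$-dimensional space of cubic forms in five variables, and $P\subset\Pi$ for the set of forms that define a nonsingular hypersurface in $\PP^4$. Put
$$U=\{(f,p)\in P\times\PP^4\mid f(p)=0\},\qquad G=GL_5.$$
Then $M=P/G$ is the moduli space of nonsingular cubic threefolds, and $U/G$ is the moduli space of such threefolds with a marked point.

\begin{theorem}\label{main}
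Over $\C$, the Poincar\'e polynomial of $P$ is
$$(1+t)(1+t^3)(1+t^5)(1+t^7)(1+t^9),$$
and $M$ has the rational cohomology of a point.
\end{theorem}

\begin{theorem}\label{univ}
Over $\C$, the Poincar\'e polynomial of $U/G$ is
$$1+t^2+t^4+t^6+2t^{13}.$$
The weight-graded pieces of $H^{13}(U/G,\Q)$ are $\Q(-11)$ and $\Q(-12)$.
\end{theorem}

\begin{theorem}\label{count}
For every finite field $\F_q$ we have $\#P(\F_q)=q^{10}\,\#GL_5(\F_q)$. The mean number of $\F_q$-points on a nonsingular cubic threefold in $\PP^4_{\F_q}$ is exactly
$$q^3+q^2+q+1-q^{-8}-q^{-9}.$$
\end{theorem}

Vassiliev \cite{Va} used conical resolutions of discriminants to find the cohomology of the spaces of nonsingular plane quartics and cubic surfaces. Gorinov \cite{Go} extended the method and treated plane quintics. Later Tommasi \cite{T1} applied it to curves of genus 4, and Das \cite{Das} showed that the universal cubic surface over the moduli space has the rational cohomology of $\PP^2$. Theorem \ref{univ} shows that this pattern breaks down in the next dimension.

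For cubic threefolds, Casalaina-Martin, Grushevsky, Hulek and Laza \cite{CGHL} determined the cohomology of several compactifications of $M$. The stability theorem of \cite{T2} gives only $H^0(P)$ and $H^1(P)$. To my knowledge, the cohomology of $M$ and of $U/G$, and the counts of Theorem \ref{count}, have not been found before.

We take three ideas from \cite{Va,Go}: resolving the discriminant by simplices spanned by singular points, discarding configuration spaces whose sign-twisted cohomology vanishes, and detecting differentials by means of the group action. The new step is to reduce the problem to configurations whose matroids are binary. This leaves eleven types of linearly dependent configurations, so we never need the list of all singular sets. Nodal cubic threefolds were classified in \cite{FW}, and a link between the Segre cubic and a regular matroid appears in \cite{Gw}; we do not use these results.

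The spectral sequences are most easily described by polynomials. If a graded space is an iterated extension of Tate structures, its {\it polynomial} has a monomial $t^iu^j$ for each $\Q(-j)$ in degree $i$. We call $A'$ a {\it reduction} of $A$ if $A-A'$ is $1+t$ times a polynomial with nonnegative coefficients. Put
$$w=t^2u,\qquad g_0=\prod_{j=1}^4(w^5+tw^j),\qquad g=(w^5+t)\,g_0.$$
Then $g$ is the polynomial of $H^*_c(G)$. In Section \ref{res} we construct spectral sequences converging to $H^*_c(P)$ and $H^*_c(U)$. Their $k$-th columns come from sets of $k$ singular points. Let $e_k$ and $e_k^\bullet$ be the polynomials of these columns on the first page.

\begin{theorem}\label{second}
\begin{enumerate}
\item $\sum_k t^ke_k=w^{10}g$.
\item $\sum_k t^ke_k^\bullet$ is a reduction of
\begin{equation}\label{page}
w^{10}(1+w+w^2+w^3)\,g+(1+t)\,w^{14}g_0+t^{13}u^2g+t^{13}u\,g.
\end{equation}
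The first two summands come from the columns $k\le5$, the third from column $8$, and the fourth from column $9$. All other columns vanish.
\end{enumerate}
\end{theorem}

Section \ref{res} deduces Theorems \ref{main}--\ref{count} from Theorem \ref{second}, which is proved in Section \ref{cubics}.

\section{The conical resolution}\label{res}

Unless another field is named, we work over an algebraically closed field of any characteristic. Cohomology has rational coefficients over $\C$ and $\ell$-adic coefficients otherwise. All strata and cohomology classes used below are defined over the prime field. Over $\F_q$, a monomial $u^j$ therefore records the Frobenius eigenvalue $q^j$.

For $f\in\Pi$ let $S_f\subset\PP^4$ be the set where $f$ and its partial derivatives vanish. In particular $S_0=\PP^4$. A {\it configuration} is a finite subset $K\subset\PP^4$, and $L(K)$ is the vector space of all $f$ with $K\subset S_f$. Let $B(Y,k)$ be the space of $k$-element subsets of $Y$. The sign character of the symmetric group defines a rank one local system on it, denoted by $\pm$. Put
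$$X_k=\{(f,K)\in\Pi\times B(\PP^4,k)\mid K\subset S_f\},\qquad X_0=\Pi.$$
For a variety $T$ over $\Pi$, let $T^\bullet\subset T\times\PP^4$ be the pull-back of the hypersurface $f(p)=0$. Thus $P^\bullet=U$.

\begin{lemma}\label{sign}
The group $H^*_c(B(Y,k),\pm)$ is the sign part of $H^*_c(Y)^{\otimes k}$. It vanishes for large $k$ if and only if $H^*_c(Y)$ lies in even degrees, and in that case it equals $\Lambda^kH^*_c(Y)$. In particular it vanishes for $Y=\A^1$, $k\ge2$, and for $Y=\PP^n$, $k\ge n+2$.
\end{lemma}

{\it Proof.} The group is the sign part of the compactly supported cohomology of the space of ordered configurations. Every other point of $Y^k$ is fixed by a transposition. Such points contribute nothing, because the sign part of the direct image of the constant sheaf on the quotient has zero stalks there. The rest is the K\"unneth formula. $\diamondsuit$

\begin{Prop}\label{ss}
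\begin{enumerate}
\item Over $\C$ there are spectral sequences of mixed Hodge structures
$$E_1^{k,j}=H^j_c(X_k,\pm)\Rightarrow H_c^{k+j}(P),\qquad
E_1^{k,j}=H^j_c(X_k^\bullet,\pm)\Rightarrow H_c^{k+j}(U).$$
\item Suppose that no $S_f$ has odd cohomology. Then
$$\#P(\F_q)=\sum_{k,j}(-1)^{k+j}\operatorname{tr}\big({\rm Frob}\mid H^j_c(X_k,\pm)\big),$$
and the same holds for $U$ and $X_k^\bullet$.
\end{enumerate}
\end{Prop}

{\it Proof.} The variety $Z=\{(f,x)\mid x\in S_f\}$ maps properly onto the discriminant $\Pi\setminus P$. Let $Z^k$ be its $k$-th fiber power over $\Pi$. Cohomological descent \cite{De} gives a spectral sequence $H^j_c(Z^k)\Rightarrow H_c^{k+j}(P)$, where $k\ge0$.

Antisymmetrization commutes with the \v Cech differential, so it splits off a direct summand. The stalk of this summand at $f$ is the complex of alternating cochains on the powers $S_f^k$, $k\ge0$. This complex is $\Q$ if $S_f$ is empty. Otherwise it is contracted by inserting a fixed point of $S_f$. Hence the summand also converges to $H_c^*(P)$. Its first page is $H^j_c(X_k,\pm)$, by the proof of Lemma \ref{sign}.

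For the second statement apply the trace formula. By Lemma \ref{sign}, a form $f\in\Pi(\F_q)$ contributes $\det(1-{\rm Frob}\mid H^*(S_f))$. This is $1$ if $S_f$ is empty. Otherwise it is $0$, since Frobenius fixes the unit of $H^0$.

Pulling back to $\Pi^\bullet$ gives both statements for $U$. $\diamondsuit$

\medskip
{\it Remark.} Topologically, we have placed over each singular $f$ the infinite self-join of $S_f$. Algebraic forms of this resolution are developed in \cite{T2,DH}.

\medskip
We shall use the following theorem of Peters and Steenbrink \cite{PS}. Over $\C$, an orbit map $G\to P$ is surjective on rational cohomology. Moreover, for a geometric quotient $Y\to Y/G$ with finite stabilizers, such surjectivity gives an isomorphism of mixed Hodge structures $H^*(Y)\cong H^*(G)\otimes H^*(Y/G)$. This applies to $Y=P$. It also applies to $Y=U$, since $U$ maps equivariantly to $P$. By Poincar\'e duality the same factorizations hold with compact supports.

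\medskip
{\it Proof of Theorem \ref{main}.} By Theorem \ref{second}, the total dimension of $H^*(P)$ is at most $32=\dim H^*(G)$. Hence $H^*(M)=\Q$ and $H^*(P)\cong H^*(G)$. $\diamondsuit$

\medskip
{\it Proof of Theorem \ref{univ}.} The map $U\to P$ is smooth and projective, so $H_c^*(P)\otimes H^*(\PP^3)$ is a direct summand of $H_c^*(U)$, and likewise on the quotients. The polynomial of $H^*_c(U/G)$ is therefore $w^{10}(1+w+w^2+w^3)+b$, where $b(t,u)$ has nonnegative coefficients. By Theorem \ref{second}, $bg$ is a reduction of
\begin{equation}\label{rest}
(1+t)w^{14}g_0+t^{13}(u+u^2)g.
\end{equation}
Setting $t=-1$ gives $b(-1,u)=u+u^2$. So $c(u)=b(1,u)-u-u^2$ has nonnegative coefficients. Setting $t=1$ gives the coefficientwise inequality
$$c(u)\,g(1,u)\le 2u^{14}g_0(1,u).$$
The exponents on the right lie between $24$ and $34$, while the extreme exponents of $g(1,u)$ are $10$ and $25$. Hence $c=0$. (This is the spread argument of \cite[Section 4.2]{Go}, with weights in place of degrees.)

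Thus $b=t^iu+t^ju^2$ for some $i,j$, and nothing cancels in (\ref{rest}) below $u^{24}$. Comparing the coefficients of $u^{11}$ and $u^{12}$ gives $i=j=13$. Poincar\'e duality on the $13$-dimensional orbifold $U/G$ finishes the proof. $\diamondsuit$

\medskip
{\it Proof of Theorem \ref{count}.} We shall see in Section \ref{cubics} that no $S_f$ has odd cohomology. So we may apply Proposition \ref{ss} and put $t=-1$, $u=q$ in Theorem \ref{second}. Then $g$ becomes $\#G(\F_q)$, and we obtain $\#P(\F_q)=q^{10}\#G(\F_q)$ and
$$\#U(\F_q)=\big(q^{10}(1+q+q^2+q^3)-q^2-q\big)\,\#G(\F_q).\qquad\diamondsuit$$

\section{Further preliminaries}

\begin{definition}
A family of configurations is a variety $T$ with a map to some $B(\PP^4,k)$. Its polynomial is that of $H^*_c(T,\pm)$. The family is null if $H^*_c(T,\pm)=0$.
\end{definition}

The following rules come from the long exact sequence, the Leray spectral sequence and the transfer. We use them without further comment.
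\begin{itemize}
\item If $T'\subset T$ is closed and two of $T$, $T'$, $T\setminus T'$ are null, so is the third. For a finite filtration by closed subsets, the polynomial of $T$ is a reduction of the sum of the polynomials of the strata.
\item If all fibers of a map $T\to Y$ are null, then $T$ is null. For $Y=\Pi$ we say that $T$ is {\it null over $\Pi$}. In this case $T^\bullet$ is null too.
\item Passing to a vector bundle of rank $d$ multiplies the polynomial by $w^d$.
\item If a finite \'etale cover of $T$ is null, then $T$ is null.
\end{itemize}

\begin{lemma}\label{betti}
Let $S\subset\PP^4$ be locally closed. Suppose that for every linear subspace $\Lambda$ the group $H^*_c(S\cap\Lambda)$ lies in even degrees and has dimension at most $\dim\Lambda+1$. Then the linearly dependent $k$-element subsets of $S$ form a null family.
\end{lemma}

{\it Proof.} We show by induction on $r<k-1$, for all such $S$ at once, that the subsets whose span has dimension $r$ form a null family. The fiber over a span $\Lambda$ is obtained from $B(S\cap\Lambda,k)$ by removing the closed set of configurations with smaller span. The former is null by Lemma \ref{sign}, and the latter by induction. $\diamondsuit$

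\begin{lemma}\label{orbit}
Let a finite group $\Gamma\subset PGL_5$ preserve a configuration $K$ and a locally closed set $F\subset\PP^4$. Let ${\rm sgn}$ be the sign of its action on $K$. Then
$$H^*_c(PGL_5\times_\Gamma F,\pm)=H^*_c(PGL_5)\otimes H^*_c(F)^{\rm sgn}.$$
\end{lemma}

{\it Proof.} The left side is the sign part of $H^*_c(PGL_5\times F)$, and translations act trivially on the cohomology of a connected group. $\diamondsuit$

\begin{lemma}\label{base}
Let $O$ be a null family, and let $T\subset O\times\Pi$ be a vector subbundle of rank $d$. Let $D\subset O\times\PP^4$ be the family of base loci of its fibers, and suppose that $D$ has polynomial $e$. Then the polynomial of $T^\bullet$ is a reduction of $(w+t)w^{d-1}e$.
\end{lemma}

{\it Proof.} The space $T^\bullet$ is a vector bundle of rank $d$ over $D$, and of rank $d-1$ over the complement of $D$. Since $O\times\PP^4$ is null, this complement has polynomial $te$. $\diamondsuit$

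\medskip
We need some language from matroid theory \cite{Ox}. A {\it circuit} is a minimal dependent set, and an $n$-circuit is a circuit of $n$ points. A {\it coloop} of $K$ is a point that belongs to no circuit. Two points $a,b\in K$ form a {\it series pair} if they are not coloops and every circuit contains both or neither of them.

For a series pair, the line $ab$ meets the span of $K\setminus\{a,b\}$ in a single point $o\ne a,b$. We may {\it slide} the pair, that is, replace it by any two distinct points of $ab\setminus\{o\}$. Sliding changes neither the matroid nor the spans of the circuits. The configurations obtained by sliding a given pair form the null family $B(\A^1,2)$.

The {\it nullity} of $K$ is the dimension of the space of linear relations among vectors representing its points. Suppose that $K$ has nullity $2$ and no coloops. Each point gives a nonzero linear form on the space of relations. Divide the points into {\it classes} according to the proportionality of these forms. The circuits are then the complements of the classes. Since $\#K\le7$, if all circuits have $4$ or $6$ points, the sizes of the classes are one of
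\begin{equation}\label{classes}
(1^5),\qquad(2,2,2),\qquad(3,3,1),\qquad(3,1^4),\qquad(1^7).
\end{equation}
The first case is that of five coplanar points. In the last two cases we call $K$ an {\it exceptional septuple}.

A matroid is {\it binary} if it can be represented over $\F_2$. We use two classical theorems, both proved in \cite[Chapter 6]{Ox}.
\begin{itemize}
\item (Tutte) A matroid is binary if and only if it does not have the four-point line as a minor. For a configuration, this means that every subset of nullity $2$ without coloops has at most three classes.
\item (Brylawski and Lucas) Two representations of a labelled binary matroid over the same field are projectively equivalent.
\end{itemize}

\begin{lemma}\label{sing}
Let $f\in\Pi$.
\begin{enumerate}
\item The form $f$ vanishes on the line through any two points of $S_f$, and on the plane of any $4$-circuit in $S_f$.
\item If $S_f$ contains three points of a line, or five points of a smooth conic, it contains this curve. If it contains a reduced plane cubic, it contains the plane.
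\item A coordinate point $e_i$ lies in $S_f$ if and only if no monomial of $f$ is divisible by $x_i^2$.
\item If $f$ is irreducible, $S_f$ contains no $5$-circuit.
\end{enumerate}
\end{lemma}

{\it Proof.} A binary cubic with two double roots is zero, and so is a ternary cubic that vanishes on six lines. This proves 1. Statement 2 follows, since the partial derivatives are quadrics. Statement 3 is immediate.

For 4, take the circuit to be $e_1,\ldots,e_4$ and $e_1+\dots+e_4$. By 3, the restriction of $f$ to their span is $\sum_i a_i\prod_{j\ne i}x_j$. The conditions at the fifth point are $\sum a_j=0$ and $\sum_{j\ne i}a_j=0$ for all $i$. So all $a_i$ vanish, and $f$ has a linear factor. $\diamondsuit$

\section{The spectral sequence for cubic threefolds}\label{cubics}

\begin{definition}
A configuration is admissible if all its circuits have $4$ or $6$ points and it contains no five coplanar points, no seven points of a hyperplane, and no exceptional septuple.
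\end{definition}

For the largest configurations it is convenient to realize $\PP^4$ as the hyperplane
\begin{equation}\label{model}
x_1+x_2+x_3=y_1+y_2+y_3
\end{equation}
in $\PP^5$. Let $p_{ij}$ be the point with $x_i=y_j=1$ and all other coordinates zero.

\begin{Prop}\label{class}
An admissible configuration has at most ten points. A dependent one with at most nine points is of one of the following types, each of which is a single $G$-orbit.
\begin{enumerate}
\item A $4$-circuit.
\item A $4$-circuit and one coloop.
\item A $4$-circuit and two coloops.
\item Two points on each of three concurrent noncoplanar lines, none of them the common point.
\item A configuration of type 4 and one coloop.
\item A $6$-circuit.
\item Two $4$-circuits that share one point and span $\PP^4$.
\item Two points on each of four concurrent lines spanning $\PP^4$, none of them the common point.
\item The eight points $p_{ij}$ with $(i,j)\ne(3,3)$.
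\item The nine points $p_{ij}$.
\end{enumerate}
\end{Prop}

{\it Proof.} Let $K$ be admissible, and put $k=\#K$. By (\ref{classes}) and Tutte's theorem its matroid is binary, so it determines $K$ up to projective equivalence. If the nullity is $1$ we get types 1, 2, 3, 6. If it is $2$, then (\ref{classes}) gives types 4, 5, 7. In all other cases $k\ge8$, because a plane contains at most four points of $K$ and a hyperplane at most six.

Represent the matroid by vectors of $\F_2^5$. All circuits have even size, so some linear form equals $1$ on all these vectors. We may thus regard $K$ as a subset of the affine space $\F_2^4$ with at most six points in each affine hyperplane. For each of the $15$ pairs of parallel hyperplanes, let $\delta$ be the difference between their numbers of points of $K$. Then $|\delta|\le12-k$, and Parseval's identity gives
$$\sum\delta^2=16k-k^2.$$
This excludes $k\ge11$.

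Let $k=8$. All $\delta$ are even and $64>15\cdot4$, so some hyperplane contains six points of $K$. Its two remaining points differ by a vector $v$, and the two points of $K$ outside it differ by a vector $v'$. Up to affine transformations there are only the two cases $v=v'$ and $v\ne v'$.

Let $k=9$. Let $s$ be the sum of the points of $K$, and let $K'$ be the symmetric difference of $K$ and $\{s\}$. Every affine function sums to zero over $K'$. The orthogonal complement of the affine functions on $\F_2^4$ consists of the polynomials of degree at most $2$, so $K'$ is a quadric.

Suppose that $s\in K$. Then $K'$ has eight points and is not a hyperplane, so it is $\{z_3=z_1z_2\}$ in suitable coordinates. There is an affine function $\lambda(z_1,z_2)$ that differs from $z_1z_2$ only at the projection of $s$ to $\F_2^2$. The hyperplane $z_3=\lambda$ contains $s$ and six points of $K'$, which is impossible.

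So $s\notin K$, and $K'$ has ten points. With the origin at $s$, it is $\{z_1z_2+z_3z_4=0\}$ in suitable coordinates. Hence there is at most one matroid with $k=9$.

Finally, types 8, 9, 10 represent the cycle matroids of the graphs $K_{2,4}$, $K_{3,3}$ minus an edge, and $K_{3,3}$. These matroids are binary, their cycles have length $4$ or $6$, and their cuts have at least $k-6$ edges. So they are admissible. Types 8 and 9 differ, since they have six and five $4$-circuits respectively. They therefore exhaust the cases found above. $\diamondsuit$

\begin{Prop}\label{irr}
Let $f$ be irreducible.
\begin{enumerate}
\item The $k$-element subsets of $S_f$ that contain three collinear or five coplanar points form a null family.
\item Fix a matroid containing an exceptional septuple. The subsets of $S_f$ with this matroid form a null family.
\item All other finite subsets of $S_f$ are admissible.
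\end{enumerate}
\end{Prop}

We prove this in Section \ref{nondiscrete}.

Let $O_\tau$ be the space of configurations of type $\tau$, and let $T_\tau\to O_\tau$ be the vector bundle with fiber $L(K)$. Every $O_\tau$ is null. Indeed, for $\tau\le9$ we can mark a series pair and slide it. For $\tau=10$ the transposition of $y_1$ and $y_2$ permutes the nine points oddly, and Lemma \ref{orbit} applies. Consequently every $T_\tau$ is null.

\subsection{Reducible cubics}

We count the zero form as reducible.

\begin{lemma}\label{red1}
If $f$ is reducible, then $S_f$ satisfies the hypothesis of Lemma \ref{betti}. So the pairs $(f,K)\in X_k$ with $f$ reducible and $K$ dependent form a family that is null over $\Pi$.
\end{lemma}

{\it Proof.} The case $f=0$ is clear. Let $f=hr$ with $h$ linear, and let $H=\{h=0\}$. Then $S_f\cap H=\{r=0\}\cap H$, and $S_f\setminus H=V\setminus H$, where the linear space $V$ is the singular locus of the quadric $r$.

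The zero set of a quadratic form on $\PP^n$ is a linear space, a smooth quadric, or a cone over a smooth quadric. So its cohomology is even and has dimension at most $n+1$. This settles the subspaces $\Lambda\subset H$. For any other $\Lambda$, the set $S_f\cap\Lambda$ consists of such a zero set in $\Lambda\cap H$ and at most one affine space. $\diamondsuit$

\medskip
By Propositions \ref{class}, \ref{irr} and Lemma \ref{red1}, the family $B(S_f,k)$ is null for all $f$ and all $k\ge11$. By Lemma \ref{sign}, no $S_f$ has odd cohomology, as was claimed in Section \ref{res}.

\begin{lemma}\label{red2}
Let $R_\tau\subset T_\tau$ be the closed subset where $f$ is reducible. Then $R_\tau$ and $R_\tau^\bullet$ are null.
\end{lemma}

{\it Proof. Types 1--3.} Fix $f$, the plane $\Lambda$ of the circuit, and the coloops. The family $B(S_f\cap\Lambda,4)$ is null by Lemmas \ref{sign} and \ref{red1}. So is its closed subset where at least three points are collinear, as one sees by fixing their line and the remaining point, if there is one. Hence $R_\tau$ is null over $\Pi$.

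{\it Types 4 and 5.} Let $H_0$ be the span of the three lines. Choose coordinates on $H_0$ in which they are the $x$-, $y$- and $z$-axes. By Lemma \ref{sing}, $f|_{H_0}$ is a multiple of $xyz$.

Suppose first that this multiple is nonzero. Write $f=hr$, where we may assume $h|_{H_0}=x$. The two points on the $x$-axis are singular points of $r$, so the whole axis lies in $S_f$. If we fix $f$, the three lines and the coloop, the fiber is a product with a factor $B(\A^1,2)$. So this open part of $R_\tau$ is null over $\Pi$.

The forms that vanish on $H_0$ make up a vector bundle over $O_\tau$, which is null. The six points are cut out in $H_0$ by the quadrics $xy,yz,zx$ and one more. Hence the base locus of the fiber consists of $H_0$ and, for type 5, the lines joining the coloop to the six points.

The pairs $(K,p)$ with $p\in H_0$ form a null family, since sliding preserves $H_0$. For the other points $p$ of the base locus, mark and slide a series pair that is not used to join the coloop to $p$. Now apply Lemma \ref{base}.

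{\it Types 6--9.} Here $K$ spans $\PP^4$ and has no coloops, so at least two of its points lie outside any hyperplane. If exactly two do, they form a series pair. We show that $R_\tau$ is null over $\Pi$. The fiber over $f=0$ is $O_\tau$.

If $f=hr$ with $r$ irreducible, the singular locus $V$ of $r$ is at most a line. So $K\setminus H$ consists of exactly two points of the line $V\subset S_f$, and we slide them.

Otherwise $f=h_1h_2h_3$. The factors are independent, since $S_f$ spans $\PP^4$. Then $S_f$ is the union of the three planes $h_i=h_j=0$, and the three sets $K\setminus\{h_i=0\}$ are disjoint. As $\#K\le8$, one of them has exactly two points. Take the first such set and slide it. It stays inside its plane, and the other two sets do not change.

{\it Type 10.} We compute $L(K)$ in Sections \ref{c8} and \ref{c9}, independently of this lemma. Its reducible elements are the multiples of $x_1x_2x_3$ and $y_1y_2y_3$. The part $f=0$ is null because $O_{10}$ is null.

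The transposition of $y_1$ and $y_2$ is odd on $K$. It lies in the connected group of linear maps fixing the forms $x_1,x_2,x_3$, so it acts trivially on the cohomology of $\{x_1x_2x_3=0\}$. By Lemma \ref{orbit}, the remaining parts of $R_{10}$ and $R_{10}^\bullet$ are ${\bf G}_m$-bundles over null families. Hence they are null. $\diamondsuit$

\medskip
We can now stratify $X_k$. First separate the open set where $K$ is independent. From the rest, remove the closed set of Lemma \ref{red1}, and then the closed set of Proposition \ref{irr}.1. Stratify what remains by the matroid of $K$. Ordering matroids by the sum of the ranks of their subsets makes this a filtration by closed sets.

By Lemma \ref{red2}, the stratum $T_\tau\setminus R_\tau$ may be replaced by $T_\tau$, with or without the marked point. So Theorem \ref{second} depends only on the independent configurations, the families $T_\tau^\bullet$, and the admissible ten-point configurations on irreducible cubics.

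\subsection{Independent configurations}

Let $K$ consist of $k$ independent points. By Lemma \ref{sing}.3, $L(K)$ has dimension $35-5k$, and its base locus is the union of $K$ and the lines joining its points. By Lemma \ref{betti}, the space of such $K$ has the same twisted cohomology as $B(\PP^4,k)$, namely $\Lambda^kH^*(\PP^4)$. The contribution to $\sum t^ke_k$ is therefore
$$w^{10}\prod_{j=0}^4(w^5+tw^j)=w^{10}g.$$

Now consider pairs $(K,p)$. Those in which $p\notin K$ lies on a line joining two points of an independent $K$ form a null family. To see this, fix $p$, the line and the other points of $K$; the fiber is $B(\A^1,2)$.

The pairs with $K$ dependent and $p\notin K$ form a null family, by Lemma \ref{betti} for $S=\PP^4\setminus\{p\}$. Hence so do the pairs with $K$ dependent and $p\in K$.

We may therefore compute as if $K$ were arbitrary and the fiber had dimension $34-5k$ for $p\notin K$ and $35-5k$ for $p\in K$. Project to $p\in\PP^4$ and apply Lemma \ref{sign} to $\PP^4\setminus\{p\}$. The contribution to $\sum t^ke_k^\bullet$ is a reduction of
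$$(1+w+w^2+w^3+w^4)(w^{14}+tw^{10})\,g_0.$$
This equals the sum of the first two terms of (\ref{page}).

\subsection{Types 1--8}

Let $\Bs(K)$ be the base locus of $L(K)$. The {\it planes of $K$} are the spans of its $4$-circuits, and a {\it secant} is a line through two of its points.

\begin{lemma}\label{bs}
If $K$ has one of the types 1--8, then $\Bs(K)$ is the union of the planes and secants of $K$.
\end{lemma}

{\it Proof.} One inclusion is Lemma \ref{sing}.1. We prove the other. Note that $\Bs(K)$ lies in the span of $K$. This settles type 1, and the form $xyz$ settles type 4.

Suppose that $K=K_0\cup\{v\}$, where $v$ is a coloop and $K_0$ is an intersection of quadrics. On the span of $K$, let $h$ be a linear form vanishing on $K_0$. The system $L(K)$ contains the cones with vertex $v$ over the cubics singular along $K_0$. It also contains the products of $h$ with the cones over the quadrics through $K_0$. So $\Bs(K)$ lies in the union of $\Bs(K_0)$ and the secants through $v$. This settles types 2, 3 and 5.

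For type 6, take the images of the six basis vectors in the quotient of six-space by $(1,\ldots,1)$. The fifteen forms $(z_a-z_b)(z_c-z_d)(z_e-z_f)$ with six distinct indices lie in $L(K)$. They all vanish only where four coordinates coincide, that is, on the secants.

For type 7, use coordinates $(x;y;z)$ with $y=(y_1,y_2)$ and $z=(z_1,z_2)$. Let the circuits be $\{o,a_1,a_2,a_3\}\subset\{z=0\}$ and $\{o,a'_1,a'_2,a'_3\}\subset\{y=0\}$. In the first plane, let $l_i(y)=0$ be the line $oa_i$, and let $x=m_i(y)$ be the line through the other two points. Define $l'_j(z)$ and $m'_j(z)$ in the same way. Then $L(K)$ contains the nine forms
$$l_i\,l'_j\,(x-m_i-m'_j).$$
Take a common zero with $y\ne0$ and $z\ne0$. After renumbering, $l_1,l_2,l'_1,l'_2$ are nonzero there. So $m_1(y)=m_2(y)$, which says that $(m_1(y);y;0)$ is the point $a_3$. Likewise $(m'_1(z);0;z)$ is $a'_3$. Since $x=m_1+m'_1$, our point lies on the secant $a_3a'_3$.

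For type 8, take the four lines as coordinate axes in $\A^4$. The products of three distinct coordinates lie in $L(K)$, and they cut out the six planes of $K$. $\diamondsuit$

\begin{lemma}
The families $T_\tau^\bullet$ are null for $\tau\le8$.
\end{lemma}

{\it Proof.} By Lemma \ref{base} it suffices to treat the pairs $(K,p)$ with $p\in\Bs(K)$. The closed part where $p$ lies on a plane of $K$ is null, since sliding a marked series pair does not move the planes.

Otherwise $p$ is a point of $K$ or lies on a unique secant. Let $K(p)\subset K$ be the corresponding set of one or two points. In each case there is a series pair disjoint from $K(p)$:
\begin{itemize}
\item for types 2, 3, 5 the set $K(p)$ contains at most one point that is not a coloop;
\item for type 6 any two points form a series pair;
\item for type 7 we have $K(p)=\{a_i,a'_j\}$, and we take the other two points among $a_1,a_2,a_3$;
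\item for types 1, 4, 8 there is no such $p$.
\end{itemize}
Mark such a pair and slide it, keeping $p$ fixed. $\diamondsuit$

\subsection{Column 8}\label{c8}

It remains to treat type 9 in this column. We use the model (\ref{model}). The hyperplanes $x_3=0$ and $y_3=0$ each contain a subconfiguration of type 4. A form in $L(K)$ therefore restricts on them to multiples of $y_1y_2y_3$ and $x_1x_2x_3$ respectively.

After subtracting these multiples we are left with $x_3y_3l$, where the linear form $l$ vanishes at the four independent points
$$a=p_{31},\quad b=p_{32},\quad c=p_{13},\quad d=p_{23}.$$
Hence $L(K)$ has the basis
\begin{equation}\label{net}
x_1x_2x_3,\qquad y_1y_2y_3,\qquad x_3y_3(x_3-y_1-y_2).
\end{equation}
Its base locus consists of the five planes of $K$ and the quadrilateral formed by the lines $ac$, $cb$, $bd$, $da$. The quadrilateral meets the planes only at its vertices. As before, the planes give a null family.

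Let $F$ be the quadrilateral without its vertices, and let $\Gamma\subset PGL_5$ be the stabilizer of $K$. It is finite, because $K$ contains a $6$-circuit. It contains the transpositions of the series pairs $\{a,b\}$ and $\{c,d\}$, so it permutes the four sides transitively. Thus $H_c^*(F)$ is induced from the stabilizer $\Gamma_0$ of the side $ac$. The group $\Gamma_0$ acts trivially on $H^2_c$ of that open side. It acts on $H^1_c$ by the sign of the permutation of $\{a,c\}$.

An element that fixes $a$ and $c$ also fixes $b$ and $d$. The $4$-circuits through $a,b$ pick out the rows of the array $(p_{ij})_{i,j\le2}$, and those through $c,d$ pick out its columns. Our element preserves both partitions of these four points, so it is even on $K$.

On the other hand, the involution
$$\iota:(x,y)\mapsto(y,x)$$
exchanges $a$ and $c$ and acts on $K$ by three transpositions. So $\Gamma_0$ acts on $H^1_c$ of the side by the character ${\rm sgn}$, which is nontrivial. It follows that $H_c^*(F)^{\rm sgn}$ has polynomial $t$.

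The polynomial of $H_c^*(PGL_5)$ is $g/(w+t)$. By Lemmas \ref{orbit} and \ref{base}, $t^8e_8^\bullet$ is a reduction of $t^8\cdot t\,w^2g=t^{13}u^2g$.

\subsection{Columns 9 and 10}\label{c9}

Let $K$ be of type 10. The last form in (\ref{net}) does not vanish at $p_{33}$, so $L(K)$ is spanned by $x_1x_2x_3$ and $y_1y_2y_3$.

Consider $f=x_1x_2x_3-\lambda y_1y_2y_3$ with $\lambda\ne0$. At a singular point, all the products $x_ix_j$ and $\lambda y_iy_j$ with $i\ne j$ have the same value. If this value is zero, the point belongs to $K$. Otherwise all $x_i$ equal some $x\ne0$ and all $y_j$ equal some $y$, where $x^2=\lambda y^2$ and $x^3=\lambda y^3$. Then $\lambda=1$, and the point is $o=(1,1,1;1,1,1)$.

So $S_f$ is finite, and $f$ is irreducible. We have $S_f=K$, except for the Segre cubic $\lambda=1$, where $S_f=K\cup\{o\}$. The stabilizer $\Gamma$ of $K$ permutes the two reducible members of the pencil. Hence it is generated by $\iota$ and the permutations of the $x_i$ and of the $y_j$. Each transposition of coordinates is odd on $K$, and so is $\iota$.

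\begin{lemma}
The group $H^*(\Bs(K))^{\rm sgn}$ has polynomial $t^2$.
\end{lemma}

{\it Proof.} Take the tensor product of the Mayer--Vietoris resolutions of the constant sheaves on $\{x_1x_2x_3=0\}$ and $\{y_1y_2y_3=0\}$. Its terms are indexed by pairs of nonempty sets $I,J\subset\{1,2,3\}$. The term $(I,J)$ is the constant sheaf on the linear space
$$\Lambda_{IJ}=\{x_i=0\ (i\in I),\ y_j=0\ (j\in J)\}.$$
It is placed in degree $(\#I-1)+(\#J-1)$ and twisted by the orientations of $I$ and $J$.

If $\#I=1$, the transposition of the other two $x$-coordinates is odd and acts trivially on the cohomology of this term. The same applies to $J$. So only $\#I,\#J\ge2$ can contribute.

Among these terms, $\Lambda_{IJ}$ is a point if $\#I=\#J=2$, and it is empty otherwise by (\ref{model}). The nine terms so obtained form one orbit. The stabilizer of $I=J=\{1,2\}$ is generated by two transpositions and $\iota$. All three act by $-1$; for $\iota$ this is because it exchanges two factors of degree $1$. We obtain exactly one class, of degree $2$ and weight $0$. $\diamondsuit$

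\medskip
By Lemmas \ref{orbit} and \ref{base}, $t^9e_9^\bullet$ is a reduction of $t^9\cdot t^2wg=t^{13}ug$.

An admissible configuration of ten points contains one of type 10. If it lies in $S_f$ with $f$ irreducible, then up to a projective transformation $f$ defines the Segre cubic $Y$, and the configuration is $K\cup\{o\}$. Marking the point $o$ gives a finite cover of this family, and the cover is a ${\bf G}_m$-bundle over $PGL_5/\Gamma$. So $e_{10}=0$. By Lemma \ref{orbit}, the equality $e_{10}^\bullet=0$ follows from the next lemma.

\begin{lemma}
$H^*(Y)^{\rm sgn}=0$.
\end{lemma}

{\it Proof.} The cubic $Y$ is irreducible and is not a cone. So the lines on $Y$ through $o$ form a curve of degree $6$ on the projectivized tangent cone, a quadric $Q\subset\PP^3$. The six planes $\{x_i=y_{\sigma(i)},\ i=1,2,3\}$, where $\sigma$ is a permutation, give six lines of this curve, and hence all of it. The three lines with $\sigma$ even are pairwise disjoint, so $Q$ is smooth.

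Each of the six planes is fixed pointwise by a conjugate of $\iota$. As in Lemma \ref{sign}, their union contributes nothing to the sign part.

Projection from $o$ identifies the rest of $Y$ with $\PP^3\setminus Q$. The involution $\iota$ preserves a line on $Q$, and hence both rulings. So this odd element acts trivially on $H^*(Q)$ and on $H_c^*(\PP^3\setminus Q)$. $\diamondsuit$

\medskip
We have now found all the terms in Theorem \ref{second}. Only Proposition \ref{irr} remains to be proved.

\subsection{Nondiscrete singular sets}\label{nondiscrete}

Throughout this section $f$ is irreducible.

\begin{lemma}\label{sept}
Suppose that $S_f$ contains an exceptional septuple $K$. Then $S_f$ is either a rational normal quartic, or the union of two smooth conics that meet at a point and span $\PP^4$.
\end{lemma}

{\it Proof.} Choose two points $v,v'\in K$, each of which forms a class by itself. The other five points are independent, and we take them as the coordinate points. All coordinates of $v$ and $v'$ are then nonzero. By Lemma \ref{sing}.3, every element of $L(K)$ has the form
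$$x_1\cdots x_5\;r(1/x_1,\ldots,1/x_5),$$
where $r$ is a quadric through the coordinate points. This quadric is singular at the coordinatewise inverses of $v$ and $v'$. So it is a cone, with vertex the line joining them, over a conic through the projections of the five coordinate points.

These projections are divided into classes by the ratios $v_i/v'_i$, exactly as in $K$. For the sizes $(1^7)$ they are five points in general position, so $\dim L(K)\le1$. For the sizes $(3,1^4)$ two of them coincide and we get four points in general position, so $\dim L(K)\le2$.

In the first case $K$ consists of seven points in general position, which lie on a rational normal quartic. Hence $f$ is the equation of its chordal variety, the $3\times3$ Hankel determinant. At a matrix of rank $2$ with kernel vector $(c_0,c_1,c_2)$, the partial derivatives are proportional to the coefficients of $(c_0+c_1s+c_2s^2)^2$. They do not all vanish. So $S_f$ is the locus of rank $1$, which is the quartic.

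In the second case, the four singleton classes span one plane and the class of size $3$ spans another. These planes meet at a point $o$. In each plane, $o$ and the points of $K$ are in general position. Choose coordinates $(x;y_1,y_2;z_1,z_2)$ in which the planes are $z=0$ and $y=0$.

Let $x\,l(y)=r(y)$ be the smooth conic through $o$ and the four points. Let $x\,l'(z)=r'(z)$ run through the pencil of conics through $o$ and the three points. The forms
$$x\,l\,l'-r\,l'-r'\,l$$
are singular along both conics. They make up a space of dimension $2$, which must be $L(K)$. Such a form is reducible if the second conic is singular. So, after a change of coordinates,
$$f=xy_1z_1-y_2^2z_1-z_2^2y_1.$$
The derivatives with respect to $x,y_1,z_1$ give $y_1z_1=0$, $xz_1=z_2^2$ and $xy_1=y_2^2$. These equations define the union of the two conics. $\diamondsuit$

\medskip
{\it Proof of Proposition \ref{irr}.} Suppose first that $S_f$ is as in Lemma \ref{sept}. On the quartic, all $k$-element subsets are in general position, and $B(\PP^1,k)$ is null for $k\ge3$.

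On the two conics, the matroid of a subset depends only on whether it contains $o$ and on the numbers $j,j'$ of its other points on each conic. The families in statements 1 and 2 are therefore stratified by products $B(\A^1,j)\times B(\A^1,j')$. Their configurations have at least five points, so $j\ge2$ or $j'\ge2$, and the products are null. This proves statement 2, and also statement 1 for these $f$.

Now suppose that $S_f$ contains no exceptional septuple. We prove statement 1 in three cases, using Lemma \ref{sing} throughout.

{\it The set $S_f$ contains a plane.} Then it equals this plane, since otherwise its secants would fill a hyperplane. For $k\ge5$ our family is $B(\PP^2,k)$, which is null. For $k=3,4$, fix the line containing at least three of the points, and the remaining point if there is one. The fiber is $B(\PP^1,3)$ or $B(\PP^1,4)$.

{\it The set $S_f$ contains a line, but no plane.} It contains no two skew lines, since their secants would fill a hyperplane. It contains no three coplanar lines either. So all its lines pass through one point $o\in S_f$.

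Nor does $S_f$ contain a smooth conic. If a line of $S_f$ lay in the plane of the conic, this plane would lie in $S_f$. If the line met the plane at one point, then two general points of the line and three of the conic would form a $5$-circuit. If the line missed the plane, the secants would fill a quadric threefold.

Hence our family consists of the configurations with three collinear points. Separate the cases $o\in K$ and $o\notin K$, and fix the projection of $K\setminus\{o\}$ from $o$, counted with multiplicities. Each fiber is a product with a factor $B(\A^1,j)$, $j\ge2$. So it is null.

{\it The set $S_f$ contains no line.} Then it contains at most one smooth conic. Indeed, two conics in one plane would put that plane in $S_f$. If two conics spanned a hyperplane, three general points of one and two of the other would form a $5$-circuit. If they spanned $\PP^4$, four general points of one and three of the other would form an exceptional septuple.

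So our family is empty, or consists of the configurations with $j\ge5$ points on the unique conic. Fixing $j$ and the remaining points leaves the null fiber $B(\PP^1,j)$. This proves statement 1.

For statement 3, let $K\subset S_f$ belong to none of the families in statements 1 and 2. It has no $3$-circuits, and it has no $5$-circuits by Lemma \ref{sing}. It remains to exclude seven points in a hyperplane $H$. By (\ref{classes}), six of them would form a configuration of type 4. Then $f|_H$ would be a nonzero multiple of $xyz$, which is singular only along the three axes. The seventh point would be collinear with two of the others, a contradiction. $\diamondsuit$

\medskip
This completes the proof of Theorem \ref{second}, and with it the proofs of Theorems \ref{main}, \ref{univ} and \ref{count}.

\end{document}
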